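# The advice complexity of near-optimal removable knapsack is $\tilde\Theta(\varepsilon^{-1/3})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckenhauer, Frei and Rossmanith showed that online knapsack with removal has a $(1+\varepsilon)$-competitive algorithm whose advice length depends only on $\varepsilon$. Their upper bound is polynomial in $1/\varepsilon$ and their lower bound is logarithmic. We close this exponential gap up to logarithmic factors: $\Omega(\varepsilon^{-1/3})$ bits are necessary even when values equal sizes, and $O(\varepsilon^{-1/3}\log^8(1/\varepsilon))$ bits suffice for arbitrary values and sizes.

## 1. Introduction

Items $1,2,\dots$ with real sizes $s_i\in(0,1]$ and values $v_i>0$ arrive one at a time. On seeing item $t$, an algorithm chooses a set $H_t\subseteq H_{t-1}\cup\{t\}$ of total size at most $1$, where $H_0=\emptyset$. It does not know when the input ends, and its gain is the value of its last set. An instance is *proportional* if $v_i=s_i$ for all $i$.

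An algorithm with $b$ advice bits is a family of $2^b$ deterministic algorithms, from which an oracle that knows the input picks one. Running time and bookkeeping memory are unrestricted. Let $B(\varepsilon)$ be the least $b$ that guarantees $\mathrm{OPT}\le(1+\varepsilon)\cdot\text{gain}$ on all inputs. Define $B_{\rm prop}(\varepsilon)$ likewise for proportional inputs.

**Previous results.** Without advice, the optimal ratio is the golden ratio for proportional instances [IT] and is unbounded in general [IZ]. The main theorem of Böckenhauer, Frei and Rossmanith [BFR] is that $B(\varepsilon)$ is finite. Their own count gives $O(\varepsilon^{-6})$ bits; the table credits them with an economical encoding of the same advice.

| | lower bound [BFR] | upper bound [BFR] | this paper |
|---|---|---|---|
| proportional | $\log(1/\varepsilon)-O(1)$ | $O(\varepsilon^{-1}\log(1/\varepsilon))$ | $\tilde\Theta(\varepsilon^{-1/3})$ |
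| general | $\log(1/\varepsilon)-O(1)$ | $O(\varepsilon^{-2}\log(1/\varepsilon))$ | $\tilde\Theta(\varepsilon^{-1/3})$ |

I know of no later improvement of these bounds. Recent work on the problem concerns recourse, size bounds, randomization and predictions [BKM+, FGPP, GGH+].

**Theorem 1.** For $0<\varepsilon\le1/2$,
$$\lfloor(16\varepsilon)^{-1/3}\rfloor\ \le\ B_{\rm prop}(\varepsilon)\ \le\ B(\varepsilon)\ =\ O\big(\varepsilon^{-1/3}\log^8(1/\varepsilon)\big).$$

As observed in [BFR], $\log K$ advice bits are equivalent to a problem posed in [IT]: there are $K$ knapsacks, items may be copied, and the best knapsack counts. By Theorem 1, the optimal ratio for that problem is $1+(\log K)^{-3+o(1)}$. The previous lower bound was $1+\Omega(1/K)$.

**Method and credit.** For the upper bound, scale the values so that $\mathrm{OPT}\approx W\approx1/\varepsilon$. A solution has at most $W/M$ items of value about $M$. We show that these items can also be replaced, at small loss, by a union of $\tilde O(\sqrt M)$ greedy selections. The smaller of the two counts is $\tilde O(W^{1/3})$. We then show how to follow such selections online without exceeding the capacity.

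For integer instances, square-root bounds of this kind underlie the proximity theorems of Chen, Lian, Mao and Zhang [CLMZ], Jin [J] and Bringmann [Br]. We need a version for real values and an exact capacity. The growth argument in Lemma 3 goes back to Erdős and Heilbronn [EH], and peeling off common divisors is standard for dense subset sum [GM]. Section 3 simplifies the level system of [BFR]. The lower bound hides information at nested scales, in the spirit of [BKLL]. The proofs below do not rely on the results of these papers.

**Notation.** We extend functions additively to sets, as in $s(T)$ and $v(T)$. The distance from $x$ to the nearest integer is $\|x\|$. When items are sorted by a key, the order is increasing and ties are broken by arrival time. A *prefix* is an initial segment of such an order.

## 2. The lower bound

Fix $k\ge1$, and put $N=2k$, $M=8k^2$ and $\eta=1/(32kN^2)$. We scale the capacity to $C=kM+M/2\le12k^3$. Values equal sizes.

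Given $(x_1,\dots,x_k)\in\{1,\dots,N\}^k$, let $\ell_0=0$ and
$$c_t(y)=\ell_{t-1}(y)+\eta^ty^2,\qquad \ell_t(y)=\ell_{t-1}(y)+\eta^t\big(y^2-(y-x_t)^2+\tfrac12\big).$$
Each $\ell_t$ is affine. On $\{1,\dots,N\}$ we have $|\ell_t-\ell_{t-1}|\le2N^2\eta^t$. Hence $|c_t|\le1/(8k)$ and $|\ell_k-\ell_t|<\eta^t/2$ there. Since $c_t(y)-\ell_t(y)=\eta^t((y-x_t)^2-\frac12)$,
$$c_t(x_t)<\ell_k(x_t),\qquad c_t(y)>\ell_k(y)\quad\text{for }y\ne x_t.\tag{1}$$

Round $t=1,\dots,k$ presents the items $(t,y)$, for $y=1,\dots,N$, of size $M+y+c_t(y)$. Let $P=\{(t,x_t):t\le k\}$. After round $k$ comes a last item of size $C-s(P)\in(0,M/2)$. Thus $\mathrm{OPT}=C$.

**Claim.** The only feasible set of size greater than $C-3/4$ is $P$ together with the last item.

*Proof.* At most $k$ round items fit, and any $j\le k$ of them have total size at most $jM+M/4+1/8$. So such a set consists of the last item and a set $T$ of exactly $k$ round items. Its size is
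$$C+\big(y(T)-y(P)\big)+\big(c(T)-c(P)\big).$$
The first bracket is an integer and the second has absolute value at most $1/4$. Therefore $y(T)=y(P)$ and $c(T)\le c(P)$. As $\ell_k$ is affine and $|T|=|P|$, it follows that $(c-\ell_k)(T)\le(c-\ell_k)(P)$. By (1), $T=P$. ∎

Choose the $x_t$ independently and uniformly, and fix a deterministic algorithm. Rounds $1,\dots,t$ depend only on $x_1,\dots,x_{t-1}$, and after round $t$ the algorithm holds at most $k$ items. Conditioned on $x_1,\dots,x_{t-1}$, it therefore holds $(t,x_t)$ with probability at most $1/2$. So it gains more than $C-3/4$ with probability at most $2^{-k}$.

With fewer than $k$ advice bits, some instance thus has ratio at least $C/(C-3/4)>1+1/(16k^3)$. Taking $k=\lfloor(16\varepsilon)^{-1/3}\rfloor$ proves the lower bound of Theorem 1.

*Remark.* Randomization does not change the exponent. With fewer than $k$ advice bits, every fixing of the random bits fails on at least half of the instances. So some instance has expected gain at most $C-3/8$.

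## 3. Reduction to a known scale

Let $W=2^L$ be sufficiently large. All implied constants are absolute. The rest of the paper proves the following.

**Proposition 2.** There is an online algorithm that reads $O(W^{1/3}L^7)$ advice bits and is feasible for every input and every advice string. With the right advice, it gains $\mathrm{OPT}-O(L^3)$ whenever $\mathrm{OPT}\le W$.

*Proof of the upper bound in Theorem 1.* Let $Z$ be the power of two with $Z/2<\mathrm{OPT}\le Z$. The advice contains $\log_2Z\bmod L$, which determines the set $\{ZW^j:j\in\mathbb Z\}$. At time $t$, the algorithm computes the least member $Z_t$ of this set that is at least the optimum of the first $t$ items. At the start, and whenever $Z_t$ changes, it empties the knapsack and starts Proposition 2 from item $t$, measuring values in units of $Z_t/W$.

The oracle supplies the advice for the last run, in which $Z_t=Z$. In the units of that run, $\mathrm{OPT}>W/2$ and the items before the run have optimum at most $1$. The ratio is therefore $1+O(L^3/W)$. Take $W=\Theta(\varepsilon^{-1}\log^3(1/\varepsilon))$. ∎

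From now on, $\mathrm{OPT}\le W$. An item is *tiny* if its value is less than $1$, and *regular* otherwise. Round regular values down into $\mathcal V=[1,W]\cap W^{-1}\mathbb Z$. A feasible set has at most $W$ regular items, so this loses at most $1$.

We also use the floating-point numbers
$$\Gamma=\{m2^a:\ m,a\in\mathbb Z,\ W^2\le m<2W^2\}.$$
The ratio of consecutive members lies between $1+1/(2W^2)$ and $1+1/W^2$. A mantissa $m$ costs $O(L)$ bits. The exponent $a$ is unbounded, so it cannot be sent as advice.

## 4. Two lemmas on subset sums

Let $\mu$ be Lebesgue measure. For a nonempty finite union $E$ of open unit intervals, put
$$\rho_E(y)=\mu\big((E+y)\setminus E\big)/\mu(E).$$
This function is even and subadditive. Also $\rho_E(y)\le|y|$, because $E$ has at most $\mu(E)$ components.

**Lemma 3.** Let $A,h\ge1$. Let $X$ be a finite multiset of reals with $A\le|x|\le4A$ for all $x\in X$, with $|\sum X|\le4A$, and with $\sum_{x\in X}|x|\le W^2$. For an absolute constant $C_0$, at least one of the following holds.

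1. For every $y$ with $|y|\le4A$, there is $Y\subseteq X$ with $|Y|\le C_0hL$ and $|\sum Y-y|<1$.
2. There are $F\subseteq X$ with $|F|\le C_0hL$, a union $E$ of open unit intervals centred at subset sums of $X$, and $y_0$ with $|y_0|\le8A$, such that
$$\rho_E(y_0)\ge1/4\qquad\text{and}\qquad\rho_E(x)\le1/h\ \text{ for all }x\in X\setminus F.$$

*Proof.* Start with $F=\emptyset$ and $E=(-\frac12,\frac12)$. While some $x\in X\setminus F$ has $\rho_E(x)>1/h$, add $x$ to $F$ and replace $E$ by $E\cup(E+x)$. Each step multiplies $\mu(E)$ by more than $1+1/h$, and $\mu(E)\le W^2+1$. So the process stops with $|F|=O(hL)$.

Suppose alternative 2 fails, and put $\ell=8A$. Then $\rho_E<1/4$ on $[0,\ell]$, so
$$\int_E\mu(E\cap[z,z+\ell])\,dz=\int_0^\ell\mu(E\cap(E-y))\,dy\ge\tfrac34\ell\,\mu(E).$$
Hence $\mu(E\cap[z,z+\ell])\ge3\ell/4$ for some $z$. Run the process afresh on $X\setminus F$. As alternative 2 fails (now with exceptional set $F\cup F'$), we obtain $F',E',z'$ with the same properties.

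Put $p_0=z+z'+\ell$ and $f=|F\cup F'|$. If $|p-p_0|<4A$, the sets $E\cap[z,z+\ell]$ and $p-(E'\cap[z',z'+\ell])$ lie in a common interval of length less than $3\ell/2$, so they intersect. Every such $p$ is therefore at distance less than $1$ from a subset sum of $F\cup F'$. In particular, $|p_0|\le4Af+1$.

We have $|X|\ge25f+44$, since otherwise alternative 2 holds with exceptional set $X$, a single interval and $y_0=1$. The hypotheses imply that each sign occurs at least $(|X|-4)/5$ times in $X$. So each sign occurs at least $4f+8$ times outside $F\cup F'$.

Now let $|y|\le4A$, so that $|y-p_0|\le A(4f+8)$. Take elements outside $F\cup F'$ having the sign of $y-p_0$ until their sum $\sigma$ first satisfies $|\sigma|\ge|y-p_0|$. This uses at most $4f+8$ elements, and $p=y-\sigma$ satisfies $|p-p_0|<4A$. Adding a suitable subset of $F\cup F'$ gives alternative 1. ∎

**Lemma 4.** Suppose alternative 2 holds with $h=400f$, where $f$ is a positive integer. Then there is $\theta\in[1/(128A),32]$ such that $\|\theta x\|<1/f$ for all but at most a sixth of the elements of $X\setminus F$.

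*Proof.* By Plancherel's theorem, $d\nu=|\widehat{1_E}(\theta)|^2\,d\theta/\mu(E)$ is a probability measure, and
$$\rho_E(y)=\int(1-\cos2\pi\theta y)\,d\nu(\theta).$$

For $y=y_0$ and $|\theta|\le1/(128A)$, the integrand is less than $1/8$. Hence $\nu(|\theta|>1/(128A))\ge1/16$.

Next, average over $y\in[0,1/32]$. The left side averages to at most $1/64$, and the integrand averages to at least $1/2$ when $|\theta|\ge32$. Hence $\nu(|\theta|\ge32)\le1/32$. So the set $\Theta=\{\theta:1/(128A)\le|\theta|\le32\}$ has $\nu(\Theta)\ge1/32$.

Let $x\in X\setminus F$. If $\|\theta x\|\ge1/f$, then
$$\Big|\frac1f\sum_{j=1}^f\cos2\pi j\theta x\Big|\le\frac1{2f\|\theta x\|}\le\frac12.$$
Since $\rho_E(jx)\le f/h$ for $j\le f$, we get $\nu(\|\theta x\|\ge1/f)\le2f/h$. Conditioned on $\Theta$, this event has probability at most $64f/h<1/6$. Averaging over $x$ gives a suitable $\theta\in\Theta$, and we may replace it by $|\theta|$. ∎

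## 5. Near-optimal solutions have short descriptions

A *frequency* is a multiple $\theta$ of $W^{-2}$ in $(0,32]$. Let $n_\theta(v)$ be the integer nearest to $\theta v$, with halves rounded up.

A *scheme* is a binary decision tree that partitions a set of regular values into *cells*. Each inner node makes one of three tests:

- whether $v$ lies in a given interval;
- whether $\|\theta v\|\le2/\sqrt M$;
- whether $g$ divides $n_\theta(v)$.

Here $\theta$ is a frequency and $M,g\le W$ are positive integers. Each cell carries a key, which is either $s/v$ or
$$\frac{s-\beta v}{n(v)}.$$
In the second form, $\beta\in\Gamma\cup\{0\}$, the function $n$ is the constant $1$ or some $n_\theta$, and $1\le n\le W$ on the cell. The nonzero numbers $\beta$ are the *slopes*, and many cells may share a slope. Apart from the exponents of its slopes, a scheme with $r\le W^{O(1)}$ cells can be encoded in $O(rL)$ bits.

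A subset $T$ of an item set $I$ *follows* the scheme if, in each cell, $T$ is a prefix of the items of $I$ in that cell. A prefix remains a prefix when its cell is subdivided.

To *isolate* a value, make it a cell of its own with key $s$, and replace the chosen items of that value by the prefix of the same cardinality. This preserves value and does not increase size.

**Theorem 5.** Let $M$ be a power of two with $1\le M\le W^{2/3}$. Let $I$ be a finite set of regular items with values in $[M,2M)$, and let $T\subseteq I$ have $v(T)\le W$. Then there is $T'\subseteq I$ with
$$s(T')\le s(T),\qquad v(T')\ge v(T)-O(L^2),$$
that follows a scheme with $O(\sqrt M L^3)$ cells and $O(L^2)$ slopes.

We say that $T$ can be *simplified with loss $d$* if it can be replaced by a set that follows a scheme, has no greater size, and has value at least $v(T)-d$.

### 5.1 Choosing a slope

**Lemma 6.** Let $T\subseteq I$ be sets of regular items, with $I$ finite and nonempty. Suppose the values are partitioned into blocks, and on each block $B$
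$$v=q_B\,n(v)+e(v),$$
where $n(v)$ is a positive integer and $|e(v)|\le1$. Assume that $n(T)\le W^2/2$, and that there is only one block or $n\equiv1$. Then for every $\Delta\ge0$ there is $R\subseteq I$ with the following properties.

- **(a)** In each block, $0\le n(T\cap B)-n(R\cap B)<\max_I n$.
- **(b)** There are $v^*$ and $\beta,\beta'\in\Gamma$ such that, in each block, $R$ is a prefix for $(s-\beta'v)/n$ on $v<v^*$, for $s$ on $v=v^*$, and for $(s-\beta v)/n$ on $v>v^*$.
- **(c)** Suppose that $R\cap T\subseteq T'\subseteq R\cup T$, that $n(T'\cap B)=n(T\cap B)$ for every block, and that $|e(T')-e(R)|\le\Delta$. Then $s(T')\le s(T)$ and $v(T')\ge v(T)-2\Delta-3$.

*Proof.* Given a linear order of $I$, let $R$ consist, in each block $B$, of the longest prefix of weight $n$ at most $n(T\cap B)$. Then (a) holds. An adjacent transposition alters at most one prefix of one block. It therefore changes $R$ in at most two items, and $e(R)$ by at most $2$.

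*A sequence of orders.* Let $\kappa_\beta=(s-\beta e)/n$. Within a block, this key gives the same order as $(s-\beta v)/n$. Choose $\beta_0\in\Gamma$ so small that $\beta_0(|I|+1)$ is less than every positive difference between the sizes of two subsets of $I$. Start with the order by $\kappa_{\beta_0}$.

To pass from $\beta$ to its successor $\beta'$ in $\Gamma$, switch the values from $\kappa_\beta$ to $\kappa_{\beta'}$ one at a time, in increasing order. Connect the orders before and after switching $v^*$ by adjacent transpositions that exchange only pairs on which these two orders disagree. Every order in the resulting sequence satisfies (b). Moreover, if $i$ precedes $j$ in it, then $i$ precedes $j$ in one of the two connected orders, so
$$\kappa_\beta(i)\le\kappa_\beta(j)+2\beta/W^2.$$

Let $T'$ be as in (c). In each block, $T'\setminus T$ lies in $R$, the set $T\setminus T'$ lies outside $R$, and the two have equal weight. Summing $n\kappa_\beta$ over both sets and using $n(T)\le W^2/2$ gives
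$$s(T')-s(T)\le\beta\big(e(T')-e(T)+1\big).\tag{2}$$

*Where to stop.* For large $\beta$, the order is by decreasing $e/n$, and then $e(R)\ge e(T)-1$. For $n\equiv1$ this is immediate. For a single block, $R$ plus a fraction of the next item maximizes $e$ among fractional selections of weight exactly $n(T)$.

So we can stop at the first order with $e(R)\ge e(T)-\Delta-3$. Then
$$v(T')-v(T)=e(T')-e(T)\ge-2\Delta-3.$$
If this is the initial order, (2) and the choice of $\beta_0$ give $s(T')\le s(T)$. Otherwise $e(R)<e(T)-\Delta-1$, and the right side of (2) is negative. ∎

**Corollary 7.** If $v(T)\le W$ and the values of $I$ lie in $p$ unit intervals $[j,j+1)$, then $T$ can be simplified with loss $3$, using $O(p)$ cells and two slopes.

*Proof.* Take the intervals as blocks, with $n\equiv1$, $q_B=j$, $\Delta=0$ and $T'=R$. ∎

### 5.2 Values close to a lattice

**Lemma 8.** In the setting of Theorem 5, suppose that all values of $I$ satisfy $\|\theta v\|\le2/\sqrt M$ for a frequency $\theta\ge1/(128M)$. Then $T$ can be simplified with loss $O(L)$, using $O(\sqrt ML^2)$ cells and $O(L)$ slopes.

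*Proof.* Put $\omega=2/(\theta\sqrt M)$ and $e(v)=v-n_\theta(v)/\theta$, so that $|e|\le\omega$.

If $\theta\sqrt M<2$, the values lie in at most $(\theta M+2)(2\omega+2)=O(\sqrt M)$ unit intervals, and Corollary 7 applies. So assume $\theta\sqrt M\ge2$. Then $\omega\le1$ and
$$\tfrac34\theta M\le n_\theta(v)\le3\theta M\le W.$$
Put $h=100\,\theta\sqrt M=O(\sqrt M)$ and $\Delta=\omega C_0hL=O(L)$.

We proceed in rounds. Each round settles some values and removes their items from $I$ and $T$. We maintain an integer $g$, initially $1$, that divides $n_\theta(v)$ for all remaining values. We stop if no items remain.

In a round, apply Lemma 6 with one block, $n=n_\theta/g$ and $q=g/\theta$. This is allowed because $n(T)\le96W$. Let $X$ contain $n(v_i)$ for each $i\in T\setminus R$, and $-n(v_i)$ for each $i\in R\setminus T$. We identify these numbers with their items. By (a), Lemma 3 applies with $A=\min_In$.

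*Alternative 1.* Take $y=\sum X$. By integrality, $\sum Y=y$. Thus $T'=R\mathbin\triangle Y$ has $n(T')=n(T)$ and $|e(T')-e(R)|\le\omega|Y|\le\Delta$. Apply (c), isolate the values of $Y$, and use the three cells from (b) for the other values. This finishes the construction.

*Alternative 2.* Let $D$ be the set of absolute values of the elements of $X\setminus F$.

Suppose first that $|D|<\sqrt M$. Items of equal weight have values within $2\omega\le2$ of each other. So the values of $T\mathbin\triangle R$ lie in $O(\sqrt ML)$ unit intervals. Apply Corollary 7 to the items in those intervals. Elsewhere $T=R$, and (b) applies. This also finishes the construction.

Now suppose $|D|\ge\sqrt M$. We claim that $\gcd D>1$. Assume otherwise, and let $m=\max D$. The Cayley graph on $\mathbb Z/m\mathbb Z$ with generators $\pm D$ is connected, and its closed neighbourhoods have at least $|D|$ vertices. The closed neighbourhoods of every third vertex of a shortest path are disjoint. So the diameter $d$ is at most $3m/|D|\le9\theta\sqrt M$.

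Since $X$ consists of integers, $\rho_E$ is linear between consecutive integers. We may therefore take $y_0$ to be an integer with $|y_0|\le8A\le8m$. Modulo $m$, it is a signed sum of at most $d$ elements of $D$. Correcting by at most $d+8$ copies of $\pm m$ writes $y_0$ itself as a signed sum of at most $2d+8\le22\,\theta\sqrt M$ elements of $D$. Subadditivity gives $\rho_E(y_0)\le0.22$, a contradiction. This proves the claim.

Isolate the values of $F$. On the other values whose weight is not divisible by $\gcd D$, we have $T=R$, so three cells settle them. Continue with the remaining values, replacing $g$ by $g\cdot\gcd D$.

The integer $g$ at least doubles in each round and never exceeds $W$, so there are $O(L)$ rounds. Each creates $O(\sqrt ML)$ cells and $O(1)$ slopes. Only the last round loses value. ∎

### 5.3 Proof of Theorem 5

Put $f=\lceil\sqrt M\rceil$ and $h=400f$. We again proceed in rounds. Let $R$ be the longest prefix of the remaining set $I$, for the key $s/v$, with $v(R)\le v(T)$. If $R=T$, one cell suffices and we stop. Otherwise, let $X$ contain $v_i$ for $i\in T\setminus R$ and $-v_i$ for $i\in R\setminus T$. Then $0\le\sum X<2M$, and Lemma 3 applies with $A=M$.

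*Alternative 1.* Take $y=\sum X-1$ and $T'=R\mathbin\triangle Y$. Then $v(T)-2<v(T')<v(T)$. Every item of $T'\setminus T$ has ratio $s/v$ at most that of every item of $T\setminus T'$. Hence $s(T')\le s(T)$. Isolate the values of $Y$, use one cell for the rest, and stop.

*Alternative 2.* Take $\theta$ from Lemma 4 and round it to the nearest frequency, which is still at least $1/(128M)$. All but a sixth of the items of $X\setminus F$ satisfy
$$\|\theta v\|\le1/f+2M/W^2\le2/\sqrt M.$$
Isolate the values of $F$. Settle all other values with $\|\theta v\|\le2/\sqrt M$ by Lemma 8, and continue with the remaining items $I'$.

On $I'$, the sets $T$ and $R$ differ in $d\le|X|/6$ items. So $R\cap I'$ is a prefix of $I'$ whose value is within $2Md$ of $v(T\cap I')$. The next round's prefix therefore differs from $R\cap I'$ in at most $2d$ items. Hence the next multiset $X$ has at most $3d\le|X|/2$ elements.

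Initially $|X|\le2W$, so there are $O(L)$ rounds. Each loses $O(L)$ value and creates $O(\sqrt ML^2)$ cells and $O(L)$ slopes. ∎

## 6. The target solution

Fix an optimal solution $S^*$ of the rounded instance that takes a prefix by size within each regular value. We partition the items by value into $O(L)$ *groups*. Each item $i$ gets a *score* $\pi_i$ that can be computed on arrival. Each group $G$ that is not ignored gets a threshold $\tau_G$, a set of *light* items
$$Q_G=\{i\in G:\pi_i\le\tau_G\},$$
and a further set $T_G$ disjoint from $Q_G$. These will satisfy
$$s_i\le2\pi_iv_i,\qquad s(Q_G)+\max\{\tau_G,\ s(T_G)\}\le s(S^*\cap G).\tag{3}$$

**Regular items.** Put $\pi_i=s_i$. Consider a dyadic value range $[M,2M)$ that meets $S^*$, and let $\sigma$ be the largest size of an item of $S^*$ in it. At most one item of the range outside $S^*$ has size at most $\sigma/2$, since two such items could profitably replace the item of size $\sigma$. If there is one, all items of its value form a separate group. The rest of the range forms a group. Ignore all ranges and groups that do not meet $S^*$.

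For a remaining group $G$, let $\sigma_G$ be the largest size in $S^*\cap G$. Every item of $G$ of size at most $\sigma_G/2$ belongs to $S^*$; for a group with a single value, this follows from the choice of $S^*$. Let $\tau_G$ be the power of two in $(\sigma_G/4,\sigma_G/2]$. The *window* of $G$ is the set of its items with size in $(\tau_G,4\tau_G]$. Then $S^*\cap G$ consists of $Q_G$ and a nonempty subset $T$ of the window.

If $M\le W^{2/3}$, let $T_G$ be the result of applying Theorem 5 to $T$, with the window as $I$. If $M>W^{2/3}$, put $T_G=T$, isolate its at most $W^{1/3}$ values, and use one more cell for the other values. In both cases (3) holds.

**Tiny items.** These form one group $G$, with $T_G=\emptyset$. Let $V=v(S^*\cap G)$, and ignore the group if $V\le5$.

Let $\lambda_i$ be $s_i/v_i$ rounded down into $\Gamma$. Let $p_i$ be the total value of the tiny items $j\le i$ with $\lambda_j=\lambda_i$. Put
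$$\pi_i=\lambda_i\big(1+\min\{\lceil p_i\rceil,W\}/W^4\big).$$
Then $s_i\le2\pi_iv_i$, and sorting by $\pi$ is the same as sorting by $\lambda$.

Let $j$ be the first item in this order at which the cumulative value reaches $V-5$, and put $\tau_G=\pi_j$. The later items with the same score have total value less than $1$, so $V-5\le v(Q_G)<V-3$. The set $Q_G$ contains all tiny items with $\lambda_i<\lambda_j$ and none with $\lambda_i>\lambda_j$. Therefore
$$s(S^*\cap G)\ \ge\sum_{i\in S^*\cap G}\lambda_iv_i\ \ge\sum_{i\in Q_G}\lambda_iv_i+3\lambda_j\ \ge\ s(Q_G)+2\lambda_j.$$
The last step uses $s_i\le(1+W^{-2})\lambda_iv_i$ and $v(Q_G)\le W$. As $\tau_G\le2\lambda_j$, (3) holds.

**The target.** Let $S=\bigcup_G(Q_G\cup T_G)$. By (3), $S$ is feasible, and by construction $v(S)\ge\mathrm{OPT}-O(L^3)$. Summing over the dyadic ranges, the schemes have $O(W^{1/3}L^3)$ cells and $O(L^3)$ slopes in total.

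## 7. Following the target online

Two difficulties remain. The thresholds and slopes have unbounded exponents. Also, the best items seen so far may be larger than those that eventually replace them, and so may overflow the knapsack. Write $[t]=\{1,\dots,t\}$ and $S_t=S\cap[t]$.

### 7.1 Naming items

For each regular value, the algorithm keeps a table with $W$ numbered entries. The table records the $W$ smallest items of that value seen so far, whether or not they were packed. A new item that qualifies takes the first free entry, or else the entry of the item it displaces.

Within each regular value, $S$ is a prefix by size with at most $W$ items. So a regular item of $S$ keeps its entry forever. Its value and entry number form an $O(L)$-bit *name*, which identifies it at all times from its arrival on.

Call a group *active* at time $t$ if $T_G\cap[t]\ne\emptyset$, and *dormant* otherwise. For an active group, the name of the first item of $T_G$ and one further bit determine $\tau_G$.

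In a cell with slope $\beta$, write the key as $w_i-\beta u_i$, where
$$w_i=s_i/n(v_i),\qquad u_i=v_i/n(v_i).$$
Call $\beta$ *revealed* at time $t$ if some cell with slope $\beta$ contains two items $i,j\in T_G\cap[t]$ with
$$\beta W^{-3}\le|w_i-w_j|\le\beta W.$$
The names of $i$ and $j$ and $O(L)$ further bits then determine $\beta$, because its exponent is within $O(L)$ of $\lfloor\log_2|w_i-w_j|\rfloor$.

Let $m_G(t)=|T_G\setminus[t]|$. A *phase* is a maximal time interval on which the following are constant:

- the set of active groups;
- the set of revealed slopes;
- all the numbers $\lfloor\log_{4/3}m_G(t)\rfloor$, where $\log0=-\infty$.

These data are monotone in $t$, so there are $O(L^3)$ phases. The algorithm will not need to know which phase it is in.

### 7.2 Unrevealed slopes are not needed

**Lemma 9.** Fix a phase $[t_0,t_1]$ and a cell of a group $G$ that is active in it. The cell can be split into at most three *pieces*, each with a key, so that the following holds.

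> (∗) In each piece, every window item of the whole input that precedes an item of $T_G\cap[t_1]$ belongs to $T_G$.

Given the scheme, the pieces and keys are described by $O(L)$ bits and involve no unrevealed slope.

*Proof.* If the cell has no slope, or its slope is revealed, keep the cell and its key. Otherwise, let $\beta$ be its slope and give all pieces the key $w$. Let $U$ be the set of items of $T_G\cap[t_1]$ in the cell. If $U=\emptyset$, there is nothing to prove.

Let $\alpha$ be the largest original key of an item of $T_G$ in the cell, and put $z_i=(w_i-\alpha)/\beta$. For window items of the cell,
$$z_i<u_i\ \Longrightarrow\ i\in T_G\ \Longrightarrow\ z_i\le u_i.$$
We have $0<u_i\le W$. Distinct values of $u$ differ by at least $W^{-3}$, since $v\in W^{-1}\mathbb Z$ and $n\le W$.

Let $z^*=\max_{i\in U}z_i$, which is at most $W$. As $\beta$ is unrevealed at time $t_1$, each $i\in U$ has either $z_i>z^*-W^{-3}$ or $z_i<z^*-W\le0$. Split the cell as follows, and let $j$ precede $i\in U$ in one piece, so that $z_j\le z_i$.

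- In the piece $u>z^*$, we have $z_j\le z^*<u_j$.
- In the piece $z^*-W^{-3}<u\le z^*$, the value of $u$ is constant, so $w$ gives the original order.
- In the piece $u\le z^*-W^{-3}$, the inequality $z_i\le u_i$ forces $z_i<0$, so $z_j<0<u_j$.

In each case $j\in T_G$. The split is specified by two positions in the sorted list of the at most $W^2$ possible values of $u$. ∎

### 7.3 One priority list per phase

Fix a phase $\phi=[t_0,t_1]$. In this subsection, "active" and "dormant" refer to this phase. For $t\ge t_0$, we define a list $\Lambda_\phi(t)$ of items from $[t]$ in two parts.

**First part.** For each active group $G$, list its light items. For each piece $P$ of $G$, let $q_P$ be the number of items of $T_G\cap[t_1]$ in $P$. Sort the window items of $P$ seen so far by the key of $P$, and list the first $q_P$ of them, or all of them if there are fewer.

**Second part.** For each dormant group $G$, let $q_G$ be $v(Q_G\cap[t_1])$ rounded down to a multiple of $1/W$. The *candidates* of $G$ are the longest prefix of $G\cap[t]$, by score, of value at most $q_G$. Let $\tau$ be the largest threshold of a dormant group, and put
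$$r_G=\max\{\tau_G/\tau,\ W^{-2}\}.$$
List the candidates of all dormant groups in increasing order of $\pi_i/r_G$. If no group is dormant, this part is empty and we put $\tau=0$.

Every threshold is an $O(L)$-bit integer times a power of two. So $r_G$ has an $O(L)$-bit description, although the algorithm does not know $\tau$. The advice for $\phi$ consists of:

- the groups, their status and their schemes (without exponents of slopes);
- the names and extra bits for the active groups and revealed slopes;
- the pieces and the numbers $q_P$, $q_G$ and $r_G$.

This is $O(W^{1/3}L^4)$ bits, and it lets the algorithm compute $\Lambda_\phi(t)$ at every time $t\ge t_0$.

**Lemma 10.**

1. For $t\ge t_1$, all items of $\Lambda_\phi(t)$ belong to $S_t$.
2. There is a set $D_\phi$ of value at most $2$ such that, for every $t\in\phi$, some initial segment $\Lambda'$ of $\Lambda_\phi(t)$ contains $S_t\setminus D_\phi$ and satisfies $s(\Lambda'\cup S_t)\le1$.

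*Proof.* (1) In a piece $P$, the $q_P$ items of $T_G\cap[t_1]$ have all arrived. Each listed item equals or precedes the last of them in key order, so it lies in $T_G$ by (∗). In a dormant group, the light items come first by score, and those seen so far have value at least $q_G$. So all candidates are light.

(2) Consider an active group $G$. By (∗), if an item of $T_G\cap[t]$ lies in a piece $P$, then all its predecessors in $P$ seen so far lie in $T_G\cap[t_1]$. It is therefore listed. At most $|T_G\cap[t_1]|$ window items of $G$ are listed in all. So the number of listed items of $G$ outside $S_t$ is at most
$$m_G(t)-m_G(t_1)\le m_G(t)/4,$$
by the definition of a phase. Their total size is at most $\tau_G\,m_G(t)\le s(T_G\setminus[t])$. Hence the listed items of $G$, together with $S_t\cap G$, have size at most $s(Q_G)+s(T_G)$.

Let $D_\phi$ consist of the light items of dormant groups that have arrived by time $t_1$ but are not candidates at time $t_1$. For regular groups the quota $q_G$ is exact, so only tiny items occur in $D_\phi$. Their total value is less than $1+1/W$. A candidate at time $t_1$ is also a candidate at every earlier time from its arrival on.

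Let $\Lambda'$ consist of the first part and the candidates with $\pi_i/r_G\le\tau$. This condition is equivalent to
$$\pi_i\le\max\{\tau_G,\ \tau/W^2\}.$$
So $\Lambda'$ includes all light candidates, and hence contains $S_t\setminus D_\phi$. Its other candidates have score at most $\tau/W^2$. Their total value is at most $\sum_Gq_G\le v(S)\le W$. By (3), their total size is at most $2\tau/W\le\tau$. Consequently
$$s(\Lambda'\cup S_t)\le\sum_{G\text{ active}}\big(s(Q_G)+s(T_G)\big)+\sum_{G\text{ dormant}}s(Q_G)+\tau\le s(S^*)\le1,$$
where we use (3) and charge $\tau$ to the dormant group that attains it. ∎

### 7.4 Proof of Proposition 2

The oracle sends the advice for all $O(L^3)$ phases in chronological order. This takes $O(W^{1/3}L^7)$ bits.

At time $t$, the algorithm evaluates the lists of all phases and concatenates them in that order. For a phase that has not begun, a name may refer to the wrong item or to an empty entry. Such a list may be any list of items from $[t]$, and it is taken to be empty if its computation is undefined.

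Let $K_t$ be the set of items in the longest initial segment of the concatenation whose distinct items have total size at most $1$. The algorithm keeps
$$H_t=(H_{t-1}\cup\{t\})\cap K_t.$$
This is a legal move for every input and every advice string.

Suppose the advice is correct and $t$ lies in phase $\phi$. By Lemma 10(1), the lists of earlier phases contain only items of $S_t$. By Lemma 10(2), they fit together with $\Lambda'$. Hence $K_t\supseteq S_t\setminus D_\phi$.

Every item of $S\setminus\bigcup_\phi D_\phi$ is therefore packed on arrival and never removed. The gain is at least $v(S)-O(L^3)\ge\mathrm{OPT}-O(L^3)$. This proves Proposition 2 and completes the proof of Theorem 1. ∎

I have not optimized the power of the logarithm. Whether $B(\varepsilon)=\Theta(\varepsilon^{-1/3})$ remains open.
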